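\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Short Proof of Strategyproofness for Pareto-Stable Matching with Indifferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stable marriage and college admissions when both sides of the market may report ties and unacceptable partners. Domani\c{c}, Lam, and Plaxton gave a polynomial-time mechanism for these models that is Pareto-stable and is strategyproof for the proposing side. Their first proof develops a theory of auction thresholds, and later analyses invoke incentive theorems for markets with money. We give a short, self-contained proof that rests on one counting lemma about alternating paths. The proof covers the original mechanism with any fixed utility assignment, retains the $O(n^4)$ time bound, and yields group strategyproofness as well.
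\end{abstract}

\section{Introduction}
\label{sec:intro}

When preferences are strict, the deferred acceptance (DA) algorithm of Gale and Shapley~\cite{GS62} finds a matching that is stable and Pareto-optimal. Dubins and Freedman~\cite{DF81} and Roth~\cite{Roth82} showed that no man gains by lying to the man-proposing version. The situation is more delicate in stable marriage with incomplete and weak preferences (SMIW) and in college admissions with weak preferences (CAW). Running DA after breaking ties gives a weakly stable matching, which may fail to be Pareto-optimal. Sotomayor~\cite{Sot11} advocates \emph{Pareto-stability}, the conjunction of the two properties, and Erdil and Ergin~\cite{EE17} achieve it in polynomial time by repeated Pareto improvements. Their procedure can be manipulated.

Domani\c{c}, Lam, and Plaxton~\cite{DLP1} proved that SMIW and CAW admit an $O(n^4)$-time Pareto-stable mechanism that is strategyproof for the men (resp., students). In their mechanism a man proposes to a whole tier of women at once, and the women respond jointly by computing a maximum-weight matching. The analysis is built on twenty-six lemmas about auctions, which set up a matroid, show that the order of proposals is irrelevant, and develop two notions of threshold.

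The same authors~\cite{DLP2} later obtained group strategyproofness. They encode the instance as a market with money, apply an incentive theorem of Demange and Gale~\cite{DG85}, and then prove that their algorithm computes a man-optimal outcome of that market. Kawase and Sato~\cite{KS26} extend this approach to firms with gross substitutes preferences, using existence and incentive theorems of Schlegel~\cite{Sch22}. Igarashi et al.~\cite{IKK} establish Pareto-stability and group strategyproofness for a related procedure in which the receiving side chooses in a fixed round-robin order. (We follow the account of that work in~\cite{KS26}, and have not examined its proof.)

This paper proves the theorems of~\cite{DLP1} directly. Suppose that $S$ is the set of men who gain from a manipulation, and that $S$ contains every liar. Stop the truthful execution just before the last proposal by a man in $S$. At that moment fewer than $|S|$ men of $S$ are matched. On the other hand, comparing the current matching with the manipulated outcome gives $|S|$ disjoint alternating paths, each of which contains a matched man of $S$. This contradiction is the whole incentive argument. It needs no thresholds, auxiliary market, or man-optimal outcome, and it does not use independence of the proposal order. The only outside result that we use is the Hungarian method, for the running time.

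Several ingredients are borrowed. The mechanism, the arguments for weak stability and Pareto-optimality, and the reduction from CAW to SMIW come from~\cite{DLP1}. Exchanging a path between two optimal matchings is a standard device, and is also used there. The idea of examining the last proposal by a man who gains comes from Gale and Sotomayor's proof of Hwang's blocking lemma for strict preferences~\cite{GS85}. Our counting lemma plays the part that substitutability and the law of aggregate demand play in matching with contracts~\cite{HK09,HM05}. Our contribution is to state it for two auctions neither of which contains the other, so that an unfinished truthful execution can be compared with a finished untruthful one in a single step.

Section~\ref{sec:uap} proves the counting lemma. Section~\ref{sec:smiw} applies it twice to obtain the theorem for SMIW. Section~\ref{sec:caw} deduces the theorem for CAW, for both minimally responsive and additive group preferences.

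\section{Unit-Demand Auctions with Priorities}
\label{sec:uap}

In this section, we prove the one fact about weighted matchings on which the analysis depends. The terminology is adapted from~\cite{DLP1}.

Fix a finite set $P$ of men, a finite set $V$ of items, and a real number $\psi_v(p)$ for each item $v$ and man $p$. We identify the men with distinct positive integers, which serve as priorities. A \emph{unit-demand auction with priorities (UAP)} is a finite bipartite graph between a set of \emph{bidders} and $V$, in which each bidder is \emph{owned} by a man. For $S\subseteq P$, an \emph{$S$-bidder} is a bidder whose owner is in $S$. A bidder that occurs in two UAPs has the same owner in both, but may have different edges.

An edge between item $v$ and a bidder owned by $p$ has \emph{weight}
\[
(\psi_v(p),\,1,\,p).
\]
Weights are added componentwise and compared lexicographically, and $w(E)$ denotes the total weight of an edge set $E$. A \emph{greedy maximum-weight matching (greedy MWM)} of a UAP is a matching of the graph that maximizes $w$. Thus it maximizes total utility, then cardinality, then total priority. It need not be unique, and it may match several bidders of one man. We write $\oplus$ for symmetric difference.

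\begin{lemma}
\label{lem:count}
Let $M$ and $M'$ be greedy MWMs of UAPs $A$ and $A'$, and let $S\subseteq P$. Assume that each bidder of $A$ that is not an $S$-bidder also occurs in $A'$, with the same edges. Let $F\subseteq M'$ be a set of edges of $A$, each incident on an $S$-bidder that is unmatched in $M$. Then $M$ matches at least $|F|$ $S$-bidders.
\end{lemma}

\begin{proof}
The bidder $u$ of an edge in $F$ is matched in $M'$ but not in $M$, so it is an endpoint of a path that is a component of $M\oplus M'$. Followed from $u$, this path leaves bidders along $M'$ and enters them along $M$. Hence all of its bidders other than $u$ are matched in $M$. In particular, different edges of $F$ give different, and therefore vertex-disjoint, paths. It suffices to show that each of these paths contains a second $S$-bidder.

Suppose that the path $R$ starting at $u$ does not. Then $R$ lies in both $A$ and $A'$: its first edge is in $F$, and each other edge is incident on a bidder of $A$ that is not an $S$-bidder. Thus $M\oplus R$ is a matching of $A$, and $M'\oplus R$ is a matching of $A'$. The optimality of $M$ and $M'$ gives
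\[
w(R\cap M)=w(R\cap M').
\]
By the second coordinate, $R$ has even length, so it ends at a bidder $u'\neq u$. In the third coordinate the interior bidders cancel, so $u'$ and $u$ have the same owner. Hence $u'$ is a second $S$-bidder on $R$, a contradiction.
\end{proof}

\section{Stable Marriage with Indifferences}
\label{sec:smiw}

An SMIW instance consists of finite sets $P$ of men and $Q$ of women, a weak order $\succeq_p$ on $Q\cup\{\varnothing\}$ for each man $p$, and a weak order $\succeq_q$ on $P\cup\{\varnothing\}$ for each woman $q$. Here $\varnothing$ stands for having no partner, and $\succ$ denotes strict preference. A \emph{matching} $\mu$ is a set of disjoint man-woman pairs, and $\mu(x)$ is the partner of agent $x$, or $\varnothing$ if there is none.

We call $\mu$ \emph{individually rational} if $\mu(x)\succeq_x\varnothing$ for every agent $x$. We call it \emph{weakly stable} if, in addition, it has no \emph{strongly blocking pair}, that is, no man $p$ and woman $q$ with $q\succ_p\mu(p)$ and $p\succ_q\mu(q)$. It is \emph{Pareto-optimal} if no matching is weakly better for all agents and strictly better for some agent. A matching with both of the last two properties is \emph{Pareto-stable}.

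A mechanism maps reported preferences to a matching. It is \emph{group strategyproof} if no nonempty set of men can change their reports, with all other reports fixed, so that each of them obtains an outcome that he strictly prefers to his truthful one. The special case of a single man is \emph{strategyproofness}.

\subsection{Algorithm}

A \emph{utility assignment} gives each woman $q$ a function $\psi_q\colon P\cup\{\varnothing\}\to\mathbb{R}$ that represents $\succeq_q$ and has $\psi_q(\varnothing)=0$. For example, one can use ranks shifted by a constant. Fix any utility assignment and any numbering of the men, both independent of the men's reports.

The items are the women together with one dummy item $d_p$ for each man $p$. Dummy items have utility zero for every man. When speaking of the options of $p$, we identify $\varnothing$ with $d_p$. The indifference classes of his reported order are his \emph{tiers}. For each tier, $p$ owns one bidder, which is adjacent to exactly the items of that tier. Algorithm~\ref{alg:smiw} reveals these bidders one at a time. A man is \emph{free} if the current matching $M$ matches none of his bidders.

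\begin{algorithm}[htb]
\caption{}
\label{alg:smiw}
\begin{algorithmic}[1]
\State Let $A$ be the UAP with no bidders, and let $M=\emptyset$.
\While{some man is free}
\State \label{line:select} Select any free man $p$, and mark all of his bidders in $A$ as \emph{rejected}.
\State \label{line:reveal} Add to $A$ the bidder for the best tier of $p$ that is not yet revealed.
\State Let $M$ be any greedy MWM of $A$.
\EndWhile
\State Output $\mu$, where $\mu(p)$ is the item that $M$ matches to a bidder of $p$.
\end{algorithmic}
\end{algorithm}

Rejected bidders remain in $A$; the marks serve only for the analysis. Lemma~\ref{lem:final} shows that rejections are final. Lemmas~\ref{lem:valid}, \ref{lem:stable}, and~\ref{lem:pareto} then give Pareto-stability, and Lemma~\ref{lem:incentive} gives group strategyproofness.

\begin{lemma}
\label{lem:final}
At no point of an execution does any greedy MWM of the current UAP match a rejected bidder. Thus the only bidder of a man that it can match is the one he revealed last.
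\end{lemma}

\begin{proof}
Let $u$ be a bidder of $p$ that is rejected when the state is $(A,M)$. Let $A'$ be the UAP at that time or any later time, and suppose that a greedy MWM $M'$ of $A'$ contains an edge $e$ incident on $u$. By Lemma~\ref{lem:count} with $S=\{p\}$ and $F=\{e\}$, the matching $M$ matches a bidder of $p$. But $p$ was free.
\end{proof}

\begin{lemma}
\label{lem:valid}
Algorithm~\ref{alg:smiw} stops within $|P|(|Q|+1)$ iterations and outputs an individually rational matching $\mu$. For each man $p$, the last tier that he reveals is the one containing $\mu(p)$.
\end{lemma}

\begin{proof}
Only one bidder is adjacent to $d_p$. Once revealed, this bidder is always matched, since otherwise we could add its edge to $d_p$, which has positive weight $(0,1,p)$. So $p$ is never selected after revealing the tier that contains $\varnothing$. It follows that line~\ref{line:reveal} can always be executed and that the bound on the iterations holds.

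At termination no man is free, so by Lemma~\ref{lem:final} each man $p$ has exactly one matched bidder, namely his last. Hence $\mu$ is a matching, $\mu(p)$ lies in the last tier revealed by $p$, and $\mu(p)\succeq_p\varnothing$. Finally, $\psi_q(\mu(q))\geq0$ for each woman $q$, since deleting an edge of negative utility would increase $w(M)$.
\end{proof}

\begin{lemma}
\label{lem:stable}
The output $\mu$ has no strongly blocking pair.
\end{lemma}

\begin{proof}
Suppose that $q\succ_p\mu(p)$. By Lemma~\ref{lem:valid}, the bidder of $p$ adjacent to $q$ has been rejected, so it is unmatched in the final matching $M$. Reassigning $q$ to this bidder changes the first coordinate of $w(M)$ by $\psi_q(p)-\psi_q(\mu(q))$. This change cannot be positive, so $\mu(q)\succeq_q p$.
\end{proof}

For any matching $\nu$, let $\Psi(\nu)=\sum_{q\in Q}\psi_q(\nu(q))$.

\begin{lemma}
\label{lem:pareto}
Let $\nu$ be a matching that every man weakly prefers to the output $\mu$, and assume that $\Psi(\nu)\geq\Psi(\mu)$. Then $\Psi(\nu)=\Psi(\mu)$, and every man is indifferent between $\nu$ and $\mu$.
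\end{lemma}

\begin{proof}
Let $(A,M)$ be the final state. By Lemma~\ref{lem:valid}, each man $p$ has a bidder in $A$ adjacent to $\nu(p)$. The corresponding edges form a matching $N$ of $A$. Both $N$ and $M$ use one bidder per man, so their weights agree in the last two coordinates. Their first coordinates are $\Psi(\nu)$ and $\Psi(\mu)$. Since $M$ is optimal, these are equal and $N$ is also a greedy MWM. By Lemma~\ref{lem:final}, both $\nu(p)$ and $\mu(p)$ lie in the last tier revealed by $p$.
\end{proof}

\begin{lemma}
\label{lem:incentive}
Let $\mu$ be the output of an execution on the true preferences, and let $\mu'$ be the output of a second execution, in which some men may lie. Let $S=\{p\in P\mid\mu'(p)\succ_p\mu(p)\}$, with respect to the true preferences. If $S$ contains every liar, then $S$ is empty.
\end{lemma}

\begin{proof}
Suppose that $S$ is nonempty. Every man is selected at least once, so there is a last time at which the first execution selects a man of $S$ in line~\ref{line:select}. Let $(A,M)$ be its state immediately after that line. The selected man is free, so by Lemma~\ref{lem:final} the matching $M$ matches at most $|S|-1$ $S$-bidders. Let $(A',M')$ be the final state of the second execution. We verify the hypotheses of Lemma~\ref{lem:count}.

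A man $p$ outside $S$ has the same tiers in both executions, and $\mu(p)\succeq_p\mu'(p)$. By Lemma~\ref{lem:valid}, each tier that he reveals in the first execution is also revealed in the second. So his bidders in $A$ occur in $A'$ with the same edges.

For a man $p$ in $S$, let $u_p$ be his truthful bidder adjacent to $\mu'(p)$. Since $\mu'(p)\succ_p\mu(p)$, the first execution reveals and later rejects $u_p$. No $S$-bidder is rejected for the first time after the chosen moment, so $u_p$ is already a rejected bidder of $A$, and it is unmatched in $M$. Rename the bidders of $p$ in $A'$ so that the one matched by $M'$ is called $u_p$; this affects no weights. Then $(u_p,\mu'(p))$ is an edge of both $M'$ and $A$.

Applying Lemma~\ref{lem:count} with $F=\{(u_p,\mu'(p))\mid p\in S\}$, we find that $M$ matches at least $|S|$ $S$-bidders, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:smiw}
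For every fixed utility assignment, and however its choices are resolved, Algorithm~\ref{alg:smiw} is a Pareto-stable and group strategyproof mechanism for SMIW. In particular, it is strategyproof. It can be implemented with $O(n^4)$ arithmetic operations, where $n=|P|+|Q|$.
\end{theorem}

\begin{proof}
The output $\mu$ is weakly stable by Lemmas~\ref{lem:valid} and~\ref{lem:stable}. If all agents weakly prefer $\nu$ to $\mu$, then each term of $\Psi(\nu)$ is at least the corresponding term of $\Psi(\mu)$. By Lemma~\ref{lem:pareto}, the men are all indifferent and the two sums are equal, so the women are all indifferent too. Thus $\mu$ is Pareto-optimal. Lemma~\ref{lem:incentive} gives group strategyproofness.

For the time bound, we use the standard incremental form of the Hungarian method~\cite{Kuhn55}; see~\cite[Chapter~4]{BDM09}. It maintains a maximum-weight bipartite matching together with an optimal dual solution. On a graph with $O(n)$ vertices, it restores both after the insertion of a vertex using $O(n^2)$ operations. It only adds, subtracts, and compares weights, so it applies to our triples. By Lemma~\ref{lem:final} we may delete each bidder upon rejection, which leaves $O(n)$ vertices. The deleted bidder is unmatched, so the matching and the dual solution remain optimal. Each of the $O(n^2)$ iterations therefore costs $O(n^2)$ operations.
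\end{proof}

We remark that Algorithm~\ref{alg:smiw} is the mechanism of~\cite[Algorithm~2]{DLP1}. The bidders, items, and greedy MWMs are the same. There, a man may reveal a bidder when no greedy MWM matches any of his bidders. This agrees with our rule, because all greedy MWMs of a UAP leave the same men free, by Lemma~\ref{lem:count} with $A'=A$ and $|S|=1$. Thus Theorem~\ref{thm:smiw} contains~\cite[Theorem~1]{DLP1}.

\section{College Admissions with Indifferences}
\label{sec:caw}

In a CAW instance, $P$ is a set of students and $Q$ is a set of colleges, with preferences over individuals as in Section~\ref{sec:smiw}. A matching $\mu$ may assign to college $q$ a set $\mu(q)$ of up to $c_q$ students, where the capacity $c_q$ is a positive integer. It is individually rational if $q\succeq_p\varnothing$ and $p\succeq_q\varnothing$ whenever $\mu(p)=q$. A pair $(p,q)$ is strongly blocking if $q\succ_p\mu(p)$ and either $q$ strictly prefers $p$ to some member of $\mu(q)$, or $q$ has a vacancy and $p\succ_q\varnothing$.

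For the purpose of Pareto-optimality, college $q$ compares sets of students by a \emph{group preference} $\succeq'_q$, which is a reflexive and transitive relation on $2^P$. The remaining definitions are unchanged, with students in place of men.

Write $T+x$ for $T\cup\{x\}$ if $x$ is a student, and for $T$ if $x=\varnothing$. A group preference is \emph{responsive} if
\begin{equation}
\label{eq:resp}
T+x\succeq'_q T+y \iff x\succeq_q y
\qquad\text{for all $T\subseteq P$ and $x,y\in(P\setminus T)\cup\{\varnothing\}$.}
\end{equation}
It is \emph{minimally responsive} if, in addition, no group preference properly contained in it is responsive. Given a utility function $\psi_q$ as in Section~\ref{sec:smiw}, let $\psi_q(T)=\sum_{p\in T}\psi_q(p)$. The group preference that ranks sets by this sum is called \emph{additive}.

\subsection{Algorithm}

Fix a utility assignment for the colleges and a numbering of the students, both independent of the students' reports. Algorithm~\ref{alg:caw} is the reduction used in~\cite{DLP1}.

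\begin{algorithm}[htb]
\caption{}
\label{alg:caw}
\begin{algorithmic}[1]
\State Replace each college $q$ by $c_q$ women, its \emph{slots}, each with order $\succeq_q$ and utility $\psi_q$.
\State Replace each student by a man who ranks each slot as the student ranks its college.
\State Run Algorithm~\ref{alg:smiw}, and assign each student who receives a slot to the college of that slot.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:group}
Let $\succeq'_q$ be minimally responsive or additive, and suppose that $X\succeq'_q Y$. Then $\psi_q(X)\geq\psi_q(Y)$, and equality implies $Y\succeq'_q X$.
\end{lemma}

\begin{proof}
The additive case is immediate. In the other case, call a pair $(T+x,T+y)$ as in~\eqref{eq:resp} a \emph{step} if $x\succeq_q y$. The reflexive and transitive closure of the steps contains every step and is contained in $\succeq'_q$, so it satisfies both directions of~\eqref{eq:resp}. By minimality it equals $\succeq'_q$. Hence a chain of steps leads from $X$ to $Y$, and $\psi_q$ never increases along this chain. If $\psi_q(X)=\psi_q(Y)$, then $q$ is indifferent between $x$ and $y$ in every step, so the chain can be reversed.
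\end{proof}

\begin{theorem}
\label{thm:caw}
Fix any utility assignment, and assume that each group preference is minimally responsive or additive. Then Algorithm~\ref{alg:caw} is a Pareto-stable and group strategyproof mechanism for CAW. It can be implemented with $O(n^4)$ arithmetic operations, where $n=|P|+\sum_q c_q$.
\end{theorem}

\begin{proof}
The report of a student determines only the report of the corresponding man, and the two rank outcomes alike. Thus group strategyproofness follows from Theorem~\ref{thm:smiw}, as do individual rationality and the time bound. If $(p,q)$ strongly blocked the output $\mu$, then $p$ would strongly block the SMIW matching together with a slot of $q$ that is vacant or holds a worse student. Hence $\mu$ is weakly stable.

Suppose that all agents weakly prefer a matching $\nu$ to $\mu$. By Lemma~\ref{lem:group}, we have $\psi_q(\nu(q))\geq\psi_q(\mu(q))$ for every college $q$. Place the students of each set $\nu(q)$ in distinct slots of $q$, and apply Lemma~\ref{lem:pareto}. We find that every student is indifferent, and that all of these inequalities are equalities. By Lemma~\ref{lem:group}, no college strictly prefers $\nu$. Hence $\mu$ is Pareto-optimal.
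\end{proof}

\subsection{Further Discussion}

Lowering any capacity that exceeds $|P|$ to $|P|$ changes neither the matchings nor the strongly blocking pairs. After this step the running time is polynomial even if capacities are given in binary.

The definition of responsiveness printed in~\cite{DLP1} does not list the case $x=\varnothing$ of~\eqref{eq:resp}. We have included it because the Pareto-optimality argument there uses it implicitly. Without it, a minimally responsive college would strictly prefer $T+p$ to $T$ even when it is indifferent between $p$ and $\varnothing$. That reading can also be accommodated, by moving $\varnothing$ just below the students tied with it before choosing $\psi_q$. Weak stability for the refined preferences implies weak stability for the original ones. The proof of Lemma~\ref{lem:group} still applies, since a step that preserves utility now exchanges two tied students and is therefore reversible. The conclusions of Theorem~\ref{thm:caw} follow as before.

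\end{document}
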